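\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\def \Z{{\mathbb Z}}
\def \Q{{\mathbb Q}}
\def \F{{\mathbb F}}
\def \A{{\mathbb A}}
\def \p{{\mathfrak p}}
\def \m{{\mathfrak m}}
\def \cO{{\mathcal O}}
\def \cU{{\mathcal U}}
\def \cV{{\mathcal V}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Existence of non-preperiodic algebraic points without Hrushovski's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $f:X\dashrightarrow X$ be a dominant rational map, where $X$ is a variety
and both are defined over a number field $K$. (Varieties are geometrically
integral, and need not be smooth or projective.) Suppose that no iterate of $f$
is the identity. The points which are preperiodic, or whose orbit runs into the
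indeterminacy locus, lie in a countable union of proper subvarieties. Such a
union might contain every algebraic point. Amerik \cite{A} proved that some
point of $X(\bar\Q)$ nevertheless has a well-defined infinite orbit.

Her proof has two main ingredients. A theorem of Hrushovski \cite{H} on
correspondences over finite fields gives a periodic point of the reduction of
$f$ modulo a prime. The $p$-adic interpolation theorem of Bell, Ghioca and
Tucker \cite{BGT} then bounds the periods of the points lying above it. Poonen
\cite{P} has since found a very short proof of the second ingredient, but the
first has remained deep. Varshavsky's proof of it \cite{V} uses alterations,
intersection theory, the Grothendieck--Lefschetz formula and Deligne's purity
theorem, and the later treatments \cite{S,SV} also rest on weights in
$\ell$-adic cohomology. An elementary argument was found by Borisov and Sapir
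\cite{BS} for polynomial self-maps of affine space. The survey
\cite[Section 13]{B} asks for a more elementary proof of Amerik's theorem.

This note gives a proof which uses neither ingredient. We keep Amerik's plan of
reducing modulo a prime and lifting. The periodic point is obtained from linear
algebra, essentially from the fact that a commutator has trace zero, and the
bound on the periods from one ultrametric inequality. The tools we assume are
basic field theory, the Nullstellensatz, generic smoothness, spreading out and
Hensel's lemma. The conclusion, Corollary \ref{main}, is that the algebraic
points with a well-defined infinite orbit are Zariski-dense, and that the orbits
can be kept inside any given dense open set.

Several of the ideas are borrowed. Taking the trace of a Cartier operator on a
finite-dimensional space into which it contracts is the method of Anderson
\cite{An}, and commutator arguments like that of Lemma \ref{zero} go back to
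Monsky's work on trace formulas \cite{M}. The use of an algebraic relation among
iterates in the proof of Theorem \ref{finite} is due to Borisov and Sapir
\cite[Lemma 3.5]{BS}. The proof of Corollary \ref{bounded} is a variant of
Minkowski's argument on torsion in congruence subgroups; it is close to
Fakhruddin's \cite[Proposition 2]{F} and uses the difference operator of
\cite{P}. What appears to be new is Proposition \ref{nonzero} and its use to
produce periodic points on an arbitrary variety. We recover only the case of
Hrushovski's theorem needed here: we do not treat general correspondences, and we
do not count points.

\bigskip

We begin over a finite field $k=\F_q$. The letters $Q,Q_0,Q_1$ always denote
powers $q^r$ with $r\geq 1$.

\begin{theo}\label{finite}
Let $A$ be a finitely generated $k$-algebra which is a domain, and assume that
$k$ is algebraically closed in its fraction field $L$. Let $\sigma$ be an
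injective $k$-algebra endomorphism of $A$ and let $0\neq h\in A$. For every
sufficiently large $Q$ there is a $k$-algebra homomorphism $\xi:A\to\bar k$ such
that $\xi(h)\neq 0$ and $\xi(\sigma(a))=\xi(a)^Q$ for all $a\in A$.
\end{theo}

Fix generators $x_1,\dots,x_m$ of $A$, and let $I_Q$ be the ideal generated by
the elements $x_i^Q-\sigma(x_i)$. Since $\sigma$ and $a\mapsto a^Q$ are both
$k$-algebra homomorphisms, $\sigma(a)\equiv a^Q \pmod{I_Q}$ for all $a\in A$.
The main step is to show that a fixed nonzero element of $A$ lies outside $I_Q$
for all large $Q$. A trace will detect this.

For $D\geq 0$, let $A_D$ be the $k$-span of the monomials of degree at most $D$
in the $x_i$, and let $\deg a$ be the least $D$ with $a\in A_D$. Call a
$k$-linear map $T:A\to A$ {\it contracting} if
$\deg T(a)\leq\lambda\deg a+C$ for some constants $\lambda<1$ and $C$. There is
then an integer $c\geq 0$ such that
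\begin{equation}\label{lower}
T(A_D)\subset A_{D-1}\qquad\text{for all } D>c.
\end{equation}
For any such $c$, the map $T$ preserves the finite-dimensional spaces $A_D$ with
$D\geq c$ and has the same trace on all of them. We denote this trace by $\tr T$.

A {\it Cartier operator of level $Q$} is an additive map $\phi:A\to A$ such that
$\phi(u^Qa)=u\phi(a)$ for all $u,a\in A$. Such maps are $k$-linear, and levels
multiply under composition. Every monomial can be written as
$(x^\beta)^Qx^\alpha$ with $0\leq\alpha_i<Q$, and $\phi$ sends it to
$x^\beta\phi(x^\alpha)$. There are finitely many $\alpha$, so for some integer
$C_\phi$ we have
\begin{equation}\label{degree}
\deg\phi(a)\leq \frac{\deg a}{Q}+C_\phi\qquad\text{for all } a\in A.
\end{equation}
Put $d=\max_i\deg\sigma(x_i)$, so that $\deg\sigma(a)\leq d\deg a$. For
$g\in A$, write $\phi g\sigma$ for the map $a\mapsto\phi(g\,\sigma(a))$. By
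(\ref{degree}), it is contracting when $Q>d$.

\begin{lemm}\label{zero}
If $Q>d$ and $g\in I_Q$, then $\tr(\phi g\sigma)=0$ for every Cartier operator
$\phi$ of level $Q$.
\end{lemm}

{\it Proof:} By additivity we may take $g=b\,(x_i^Q-\sigma(x_i))$ with $b\in A$.
Setting $T=\phi b\sigma$, we have
$$\phi g\sigma=x_iT-Tx_i.$$
The maps $T$, $x_iT$ and $Tx_i$ are contracting. For large $D$, the traces of
the last two are those of the two composites of $x_i:A_{D-1}\to A_D$ and
$T:A_D\to A_{D-1}$, so they are equal. \hfill$\Box$

\medskip

To obtain a nonzero trace we shall compose Cartier operators of two kinds.

\begin{lemm}\label{supply}
(a) If $v_1,\dots,v_s\in A$ are linearly independent over $k$, there are a
nonzero $b\in A$ and Cartier operators $\psi_1,\dots,\psi_s$ of a common level
such that $\psi_i(v_j)=\delta_{ij}b$.

(b) There is an integer $c\geq 0$ with the following property. For every nonzero
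$b\in A$ and every $Q$, some Cartier operator $\theta$ of level $Q$ satisfies
$\theta(b)\neq 0$ and $\deg\theta(a)\leq(\deg a)/Q+c$ for all $a\in A$.
\end{lemm}

{\it Proof:} The monomials $x^\alpha$ with $0\leq\alpha_i<Q$ span $A$ over its
subring $A^Q$ of $Q$-th powers, and hence span $L$ over $L^Q$. Given any basis
$(e_i)$ of $L$ over $L^Q$, define $\lambda_i:L\to L$ by
$a=\sum_i\lambda_i(a)^Qe_i$. Multiplied by a common denominator of the finitely
many elements $\lambda_i(x^\alpha)$, the maps $\lambda_i$ send $A$ into $A$ and
become Cartier operators of level $Q$.

(a) Since $\lambda_i(e_j)=\delta_{ij}$, it suffices to show that the $v_j$ are
part of a basis of $L$ over some $L^Q$. Note that $\bigcap_QL^Q=k$. Indeed, an
element $u\in L\setminus k$ is transcendental over $k$, so its $Q$-th roots
generate an infinite algebraic extension of $k(u)$, which cannot lie in the
finitely generated field $L$. By induction, suppose that $v_1,\dots,v_{s-1}$ are
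independent over $L^{Q_0}$, hence over $L^Q$ for all $Q\geq Q_0$. If $v_s$ were
a linear combination of them over each of these fields, the coefficients would
not depend on $Q$, by uniqueness. They would then lie in $k$, contrary to the
hypothesis.

(b) For $Q=q$ the construction above gives finitely many Cartier operators whose
kernels have zero intersection. They satisfy (\ref{degree}) with a common
constant $C$. For $Q=q^r$, let $\theta$ be a composite of $r$ of them, each
chosen in turn so as not to kill the current image of $b$. Then $\theta$
satisfies (\ref{degree}) with the constant $C(1+q^{-1}+q^{-2}+\cdots)\leq 2C$,
and we take $c=2C$. \hfill$\Box$

\begin{prop}\label{nonzero}
Let $0\neq g\in A$. For every sufficiently large $Q$ there is a Cartier operator
$\phi$ of level $Q$ with $\tr(\phi g\sigma)\neq 0$, and consequently
$g\notin I_Q$.
\end{prop}

{\it Proof:} Take $c$ from Lemma \ref{supply}(b) and a basis $w_1,\dots,w_s$ of
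$A_c$. Since $\sigma$ is injective and $A$ is a domain, the elements
$g\sigma(w_j)$ are linearly independent over $k$. Lemma \ref{supply}(a) gives
$b\neq 0$ and Cartier operators $\psi_i$ of some level $Q_0$ such that
$$\psi_i(g\sigma(w_j))=\delta_{ij}b.$$
By (\ref{degree}), there is a constant $C$ such that
$\deg\psi_i(g\sigma(a))\leq CD$ for all $i$, all $D\geq 1$ and all $a\in A_D$.

Now let $Q=Q_0Q_1$ with $Q_1>\max(d,\,C(c+1))$. Choose $\theta$ of level $Q_1$
as in Lemma \ref{supply}(b), with $\theta(b)\neq 0$, and put
$T_i=\theta\psi_ig\sigma$. For $D\geq c+1$ and $a\in A_D$,
$$\deg T_i(a)\leq\frac{CD}{Q_1}+c<\frac{D}{c+1}+c\leq D.$$
So (\ref{lower}) holds: $T_i$ preserves $A_c$, and its trace can be computed
there. But $T_i(w_j)=\delta_{ij}\theta(b)$. Hence $\theta(b)\in A_c$, and
$\tr T_i$ is the $i$-th coordinate of $\theta(b)$ in the basis $(w_j)$. This is
nonzero for some $i$, and we take $\phi=\theta\psi_i$. The last assertion
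follows from Lemma \ref{zero}. \hfill$\Box$

\medskip

{\it Proof of Theorem \ref{finite}:} Let $n$ be the transcendence degree of $L$
over $k$. There is a nonzero polynomial $P$ over $k$ with
$P(h,\sigma(h),\dots,\sigma^n(h))=0$. By Proposition \ref{nonzero}, for all
large $Q$ we have $\sigma^{n+1}(h)\notin I_Q$. Take such a $Q$, with $Q>\deg P$.
By uniqueness of expansions in base $Q$, the one-variable polynomial
$P(Y,Y^Q,\dots,Y^{Q^n})$ is nonzero, of degree less than $Q^{n+1}$. Write it as
$Y^jG(Y)$ with $G(0)\neq 0$. Since $\sigma^i(h)\equiv h^{Q^i}\pmod{I_Q}$ for all
$i$, we get $h^jG(h)\in I_Q$.

If $h$ were nilpotent modulo $I_Q$, then $G(h)$ would be invertible modulo
$I_Q$. This would give $h^j\in I_Q$, and so
$\sigma^{n+1}(h)\equiv h^{Q^{n+1}}\equiv 0\pmod{I_Q}$, a contradiction.
Thus $h$ is not nilpotent modulo $I_Q$, and the Nullstellensatz provides
$\xi:A/I_Q\to\bar k$ with $\xi(h)\neq 0$. \hfill$\Box$

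\medskip

Theorem \ref{finite} concerns regular maps, but it allows arbitrary
singularities. We can therefore apply it to a cone, on which a rational map
lifts to a regular one.

\begin{coro}\label{rational}
Let $U$ be an affine variety over $k$, let $V\subset U$ be a dense open subset,
and let $f:V\to U$ be a dominant $k$-morphism. Then $f$ fixes some closed point
of the scheme $V$.
\end{coro}

{\it Proof:} Let $u=(u_1,\dots,u_m)$ generate $k[U]$. Write
$f^*u_i=P_i(u)/P_0(u)$, where the $P_i$ are polynomials. After multiplying all
of them by a nonzero function vanishing on $U\setminus V$, we may assume that
$P_0(u)$ vanishes there. Let $e\geq 1$ bound their degrees. Introduce a variable
$t$ and set
$$A=k[t,tu_1,\dots,tu_m]\subset L=k(U)(t).$$
As $U$ is geometrically integral, $k$ is algebraically closed in $L$. The
element $t^eP_0(u)$ is transcendental over $k(U)$, so $f^*$ extends to a field
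embedding $\sigma:L\to L$ with $\sigma(t)=t^eP_0(u)$. Then
$\sigma(tu_i)=t^eP_i(u)$, and therefore $\sigma(A)\subset A$.

Apply Theorem \ref{finite} with $h=t$. Since $A[1/t]=k[U][t,1/t]$, we obtain
$y\in U(\bar k)$ and $\tau\in\bar k^*$ with
$$\tau^eP_0(y)=\tau^Q,\qquad \tau^eP_i(y)=\tau^Qu_i(y)^Q\quad(1\leq i\leq m).$$
Thus $P_0(y)\neq 0$, so $y\in V(\bar k)$, and $u_i(f(y))=u_i(y)^Q$ for all $i$.
The points $y$ and $f(y)$ are conjugate over $k$, and so they define the same
closed point. \hfill$\Box$

\bigskip

We return to a dominant rational map $f:X\dashrightarrow X$ over a number field
$K$. Let $n=\dim X$, and let $X^\circ\subset X$ be any dense open subset. By
generic smoothness there are dense open subsets $V\subset U\subset X^\circ$,
with $U$ affine, such that $U$ has an \'etale morphism $\pi$ to $\A^n$ and $f$
restricts to an \'etale morphism $V\to U$. For a suitable integer $M\geq 1$,
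these data extend over $S=\cO_K[1/M]$ to an affine scheme $\cU$ of finite type,
an open subscheme $\cV\subset\cU$ and \'etale morphisms
$$\pi:\cU\to\A^n_S,\qquad f:\cV\to\cU,$$
in such a way that all fibres of $\cU$ and $\cV$ over $S$ are non-empty and
geometrically integral (this is the usual spreading out,
\cite[8.8.2, 8.10.5, 9.7.7, 17.7.8]{EGA}).

Choose a maximal ideal $\p\subset S$, unramified over the rational prime $p$
below it. The reduction of $f$ modulo $\p$ is \'etale, hence dominant, so
Corollary \ref{rational} gives a closed point $x\in\cV$ above $\p$ with
$f(x)=x$. Let $(R,\m)$ be the local ring of $\cV$ at $x$. Its residue field is
finite and $f^*$ is a local endomorphism of $R$. Since $f$ is unramified,
$f^*(\m)$ generates $\m$.

Let $\cO$ be the ring of integers of the unramified extension of $K_\p$ with
residue field $R/\m$; its maximal ideal is $p\cO$. Our $p$-adic neighbourhood is
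the set $\Omega$ of points $z\in\cV(\cO)$ which send the closed point of
$\mathrm{Spec}\,\cO$ to $x$. Equivalently, $\Omega$ is the set of local
$S$-homomorphisms $R\to\cO$, which we write as $a\mapsto a(z)$. We fix a
$K$-embedding $\bar\Q\subset\bar K_\p$ and regard $\Omega$ as a subset of
$V(\bar K_\p)$.

\begin{prop}\label{nbhd}
(a) $f(\Omega)\subset\Omega$.

(b) The algebraic points of $\Omega$ are Zariski-dense in $X$.

(c) There is $N\geq 1$ such that $(f^N)^*a\equiv a\pmod{\m^3}$ for all $a\in R$.
\end{prop}

{\it Proof:} Part (a) holds because $f(x)=x$.

(b) View $x$ as a point with values in $\cO/p\cO$. By Hensel's lemma for the
\'etale map $\pi$, every $y\in\cO^n$ reducing to $\pi(x)$ equals $\pi(z)$ for
some $z\in\Omega$. If $y$ is algebraic then so is $z$, because $\pi$ has finite
fibres. Every class in $\cO/p\cO$ contains infinitely many algebraic numbers,
for instance $\zeta+p\Z$ with $\zeta$ zero or a root of unity. The algebraic $y$
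are thus Zariski-dense in $\A^n$, and the closure of the corresponding points
$z$ has dimension $n$.

(c) The map $f^*$ is injective on the finite field $R/\m$, hence surjective on
it. As $f^*(\m)$ generates $\m$, it is also surjective on each $\m^j/\m^{j+1}$.
So it permutes the finite set $R/\m^3$, and we let $N$ be the order of this
permutation. \hfill$\Box$

\begin{coro}\label{bounded}
Every preperiodic point of $f$ in $\Omega$ is fixed by $f^N$.
\end{coro}

{\it Proof:} Give $\Omega$ the ultrametric distance
$\rho(z,w)=\max_{a\in R}|a(z)-a(w)|$, where $|\cdot|$ is the $p$-adic absolute
value. Let $F$ be any iterate of $f^N$, and put $\Delta a=F^*a-a$ for $a\in R$.
By Proposition \ref{nbhd}(c), $\Delta a$ is a sum of products of three elements
of $\m$. Elements of $\m$ take values in $p\cO$ on $\Omega$. Passing from $z$ to
$w$ in one factor at a time, we find
\begin{equation}\label{lipschitz}
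|\Delta a(z)-\Delta a(w)|\leq|p|^2\rho(z,w).
\end{equation}
Since $a(Fz)=a(z)+\Delta a(z)$, it follows that $F$ is an isometry of $\Omega$.
In particular $f^N$ is injective on $\Omega$, so a preperiodic point
$z\in\Omega$ is periodic under $f^N$.

Suppose that $f^N(z)\neq z$. Then the exact period of $z$ under a suitable
iterate $F$ of $f^N$ is a prime $\ell$. Put
$\delta=\rho(Fz,z)=\max_a|\Delta a(z)|>0$. As $F$ is an isometry and $\rho$ is
ultrametric, $\rho(F^iz,z)\leq\delta$ for all $i$. For every $a\in R$ we have
$\sum_{i=0}^{\ell-1}\Delta a(F^iz)=a(F^\ell z)-a(z)=0$, so by (\ref{lipschitz})
$$|\ell\,\Delta a(z)|
=\Bigl|\sum_{i=0}^{\ell-1}\bigl(\Delta a(z)-\Delta a(F^iz)\bigr)\Bigr|
\leq|p|^2\delta.$$
Taking the maximum over $a$ gives $|\ell|\leq|p|^2$. Thus $p^2$ divides the
prime $\ell$, which is impossible. \hfill$\Box$

\medskip

Amerik's theorem now follows.

\begin{coro}\label{main}
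Let $f:X\dashrightarrow X$ be a dominant rational self-map of infinite order of
a variety, both defined over a number field. Then some point of $X(\bar\Q)$ has
a well-defined infinite $f$-orbit. More precisely, for every dense open
$X^\circ\subset X$, the points of $X(\bar\Q)$ whose orbit is well defined,
infinite and contained in $X^\circ$ are Zariski-dense in $X$.
\end{coro}

{\it Proof:} By Proposition \ref{nbhd}(a), every point of $\Omega$ has a
well-defined orbit contained in $V\subset X^\circ$. Since $f^N$ is not the
identity, its fixed points lie in a proper closed subset $Z\subset X$. By
Proposition \ref{nbhd}(b), the algebraic points of $\Omega$ outside $Z$ are
Zariski-dense, and by Corollary \ref{bounded} their orbits are infinite.
\hfill$\Box$

\end{document}
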